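\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\BG}{\mathbf G}
\newcommand{\CH}{\mathcal H}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\tH}{\mathsf H}
\newcommand{\tL}{\mathsf L}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Step functions and eigenvalues on graphs]
{On the optimality of piecewise constant approximation for the weighted Laplacian on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that on every graph, and for every non-negative weight, step functions with $n$ values approximate the unit ball of the Sobolev space at the same power rate as the first $n$ eigenfunctions of the weighted Laplacian. The constants depend neither on the graph nor on the weight. For an individual $n$, using $Cn$ values, the loss in the squared error is $O(\log n)$, and this is sharp. On planar graphs, and on graphs with an excluded minor, only a constant factor is lost. Extensions to Markov semigroups are also given.
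\end{abstract}
\maketitle

\section{Introduction}

Let $\BG$ be a connected metric graph, $x_0$ its vertex and $\mu$ a measure on $\BG$. We consider the problem
\begin{equation}\label{1:1}
-\la\Delta u=\mu u,\qquad u(x_0)=0,
\end{equation}
with the Kirchhoff conditions at the other vertices. The choice $d\mu=Vdx$, $V\ge0$, gives the weighted Laplacian, and measures carried by the vertices give weighted combinatorial Laplacians. The total length $|\BG|$ may be infinite. We assume that the embedding $J:\tH^1(\BG,x_0)\to\tL^2(\mu)$ is compact. The eigenvalues $\la_1\ge\la_2\ge\ldots$ of \eqref{1:1} are the squared singular numbers of $J$.

The method of Birman and Solomyak \cite{BS} estimates $\la_n$ by piecewise constant approximation. Given disjoint sets $Q_1,\ldots,Q_k$, called {\sl cells}, put
\begin{equation}\label{1:P}
Pu=\sum_{j=1}^k\frac{\chi_{Q_j}}{\mu(Q_j)}\int_{Q_j}u\,d\mu,\qquad
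\si_n=\inf_{P:\,k\le n}\ \sup_{\|u'\|_2\le1}\int_{\BG}|u-Pu|^2d\mu .
\end{equation}
Our cells are finite unions of intervals and points. The variational principle gives
\[
\la_{n+1}\le\si_n .
\]
By constructing suitable step functions, Solomyak \cite{S} proved that $n^2\la_n\le|\BG|\int Vdx$, whatever the geometry of $\BG$. For a particular graph this bound can be far from the truth, and for graphs of infinite length it is empty. One may ask whether the method itself loses anything, that is, whether $\si_n$ can be estimated through the eigenvalues. Our main result answers this question.

\begin{thm}\label{1:main}
There is an absolute constant $C\in\N$ such that for all $\BG$, $\mu$ and $n\in\N$
\begin{align}
\si_{Cn}&\le C\sup_{k\ge n}\la_k\log\frac{ek}{n},\label{1:a}\\
\si_{Cn}&\le C\la_n\log(2n).\label{1:b}
\end{align}
If $\BG$ does not have the complete graph $K_h$, $h\ge4$, as a minor, then
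\begin{equation}\label{1:c}
\si_{Cn}\le C\la_n\log^2h .
\end{equation}
In particular, \eqref{1:c} holds with $h=5$ for all planar graphs.
\end{thm}

The logarithm in \eqref{1:a} involves only the ratio $k/n$, so it disappears in the power scale.

\begin{cor}\label{1:cor}
For $0<p<\infty$ there is a constant $C_p$, depending only on $p$, such that
\begin{gather*}
\sup_n n\la_n^p\le\sup_n n\si_{n-1}^p\le C_p\sup_n n\la_n^p,\\
\sum_n\la_n^p\le\sum_n\si_{n-1}^p\le C_p\sum_n\la_n^p .
\end{gather*}
\end{cor}

Thus every valid power estimate for the problem \eqref{1:1} can be obtained, up to a constant, by piecewise constant approximation. The logarithms in \eqref{1:a} and \eqref{1:b} cannot be reduced. A bound $\si_{Cn}\le C\la_n$, uniform in the edge lengths and the weight, holds for a class of finite graphs if and only if the class excludes a minor.

Here is the idea of the proof. The projection $P$ is a Markov operator, and $\tr P^2$ is the number of its cells. We show that, conversely, every symmetric Markov operator $K$ can be replaced by such a projection, with $O(\tr K^2)$ cells and with $I-P\le C(I-K)$. Taking the heat operator for $K$, we get \eqref{1:a}. Taking an average of projections, we reduce \eqref{1:b} and \eqref{1:c} to the approximation of a single vector-valued function.

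Let us compare this with earlier work. The known sharp results on the partition method use the geometry of the underlying space: see \cite{BS,KW} for Euclidean cubes and \cite{EHL} for trees. On general graphs, Pesenson \cite{P} estimates the error through the spectral gaps of given cells. Oveis Gharan and Trevisan \cite{OT} construct cells from spectral information, with a loss polynomial in $n$ and in the eigenvalue. The higher order Cheeger inequalities of Lee, Oveis Gharan and Trevisan \cite{LOT} concern the opposite side of the variational principle, namely disjointly supported test functions. In aggregation multigrid methods, a bound for the supremum in \eqref{1:P} is called the weak approximation property, and the span of eigenvectors is the optimal coarse space \cite{XZ}; Theorem \ref{1:main} compares the two. Closest in spirit is the theorem of Dolbeault, Krieg and Ullrich \cite{DKU}, which compares recovery from function values with optimal linear approximation. It requires $\sum\la_n<\infty$, and its approximants are combinations of eigenfunctions.

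In one respect our result is weaker than that of \cite{S}: the cells need not be connected. We do not know whether connectedness can be achieved. Note, however, that $\mu$ may have atoms, and these are never split. For a combinatorial graph we obtain ordinary partitions of the vertex set.

The paper is organized as follows. Section 2 contains the main tool, a theorem on partitions of a finite set. In Section 3 we give the variational setting and state two auxiliary results. They are proved in Section 4, together with Theorem \ref{1:main}. Section 5 deals with sharpness, point values and nested partitions, and Section 6 with Markov semigroups and higher smoothness. All functions are real, and $C$ denotes various absolute constants.

\section{Markov matrices. Partitions of a finite set}

Let $X$ be a finite set with masses $m_x>0$, and let numbers $c_{xy}$ satisfy
\begin{equation}\label{2:c}
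c_{xy}=c_{yx}\ge0,\qquad\sum_yc_{xy}=m_x .
\end{equation}
The {\sl Markov operator} $(Kf)(x)=m_x^{-1}\sum_yc_{xy}f(y)$ is a self-adjoint contraction in $\ell^2(X,m)$. With $k_{xy}=c_{xy}/(m_xm_y)$ we have
\begin{equation}\label{2:form}
\tr K^2=\sum_{x,y}c_{xy}k_{xy},\qquad
\sum_{x,y}c_{xy}|f(x)-f(y)|^2=2\langle(I-K)f,f\rangle .
\end{equation}
For a mapping $F$ of $X$ into a finite-dimensional Hilbert space $\CH$, put
\[
D_{xy}=(F(x)-F(y))\otimes(F(x)-F(y)),\qquad D=\sum_{x,y}c_{xy}D_{xy}.
\]

\begin{thm}\label{2:par}
Suppose that $D\le I$, and let $\Phi=\tr K^2+\tr D$. Then there is a mapping $\pi:X\to X$ such that
\[
\#\pi(X)\le10^5\,\Phi,\qquad\sum_xm_xD_{x\pi(x)}\le34^2I .
\]
\end{thm}

We shall use the theorem of Marcus, Spielman and Srivastava \cite[Theorem 1.4]{MSS} in the following form. {\sl If $v_i$ are finitely many independent random vectors in $\CH$, each taking finitely many values, $\sum\Ex\,v_i\otimes v_i\le I$ and $\Ex|v_i|^2\le1$, then $\sum v_i\otimes v_i\le4I$ with positive probability.} In \cite{MSS} the sum of expectations equals $I$. One reduces to that case by adding non-random vectors of norm at most one.

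We also need a lemma. It is a variant of the barrier argument of Batson, Spielman and Srivastava \cite{BSS}; a weighted potential of this kind appears in \cite{CNW}.

\begin{lem}\label{2:bar}
Let $B>0$ and $R,T,U\ge0$ be operators in $\CH$, and let $W=B^{-1}RB^{-1}$. Suppose that
\begin{equation}\label{2:hyp}
\tr B^{-1}T\le\tfrac1{64},\qquad\tr B^{-1}U\le\tfrac1{64},\qquad\tr WT\le8\tr WU .
\end{equation}
Then $B_1=B-T+32U>0$ and $\tr RB_1^{-1}\le\tr RB^{-1}$.
\end{lem}

\begin{proof}
The operators $T_0=B^{-1/2}TB^{-1/2}$ and $U_0=B^{-1/2}UB^{-1/2}$ lie between $0$ and $I/64$, so $B_1>0$. By operator convexity of the inverse,
\[
(I-T_0+32U_0)^{-1}\le\tfrac12(I-2T_0)^{-1}+\tfrac12(I+64U_0)^{-1}\le I+2T_0-16U_0 .
\]
Hence $\tr RB_1^{-1}\le\tr RB^{-1}+2\tr WT-16\tr WU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{2:par}]
We first construct a random mapping with values in a fixed small set, and then choose its realization.

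1. {\sl Notation.} Put
\begin{gather*}
s_x=\sum_ym_yk_{xy}\bigl(2k_{xy}+|F(x)-F(y)|^2\bigr),\\
a_{xy}=\min(k_{xy},s_x,s_y),\qquad R_x=\sum_yc_{xy}D_{xy}.
\end{gather*}
Then $s_x>0$, $Y_0:=\sum m_xs_x\le2\Phi$, $\sum R_x\le I$ and $\tr R_x\le m_xs_x$. Since $(k-s)_+\le k^2/(4s)$,
\begin{equation}\label{2:tail}
\sum_ym_y(k_{xy}-s_x)_+\le\tfrac18,\qquad x\in X.
\end{equation}

2. {\sl The procedure.} We maintain a set $A\subset X$ and numbers $p_{xz}\ge0$. Initially $A=X$ and $p_{xz}=0$. Write $p_x=\sum_zp_{xz}$. As long as $A$ is not empty, we perform the first of the following operations which applies.
\begin{enumerate}
\item[(i)] If $p_x\ge1$ for some $x\in A$, remove $x$ from $A$ and call it {\sl covered}.
\item[(ii)] If $\sum_{y\in A}m_ya_{xy}<1/8$ for some $x\in A$, remove $x$ from $A$ and call it {\sl deferred}.
\item[(iii)] Choose a non-negative vector $\theta=(\theta_z)_{z\in A}$ as described below, and add $\theta_za_{xz}/s_z$ to $p_{xz}$ for all $x,z\in A$.
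\end{enumerate}
We call the operations (iii) {\sl steps}. Let $Y=\sum_{x\in A}m_xs_x$. A step belongs to {\sl stage} $r=0,1,\ldots$ if $4^{-r-1}Y_0<Y\le4^{-r}Y_0$. Its effect is described by the following linear functions of $\theta$, in which all indices run over $A$:
\begin{gather*}
q_x=\sum_z\frac{\theta_za_{xz}}{s_z},\qquad g=\sum_xq_xm_xs_x,\\
T=\sum_{x,z}m_x\frac{\theta_za_{xz}}{s_z}D_{xz},\qquad U=\sum_xq_xR_x .
\end{gather*}
By the definitions of $a_{xz}$ and $s_z$, both $q_x$ and $\tr T$ are at most $\sum_z\theta_z$.

At the first step of stage $r$ we set $B=2^{-r}I$ and $R=\sum_{x\in A}R_x$. During the stage $R$ is kept fixed, so that $\tr R<4Y$, and each step replaces $B$ by $B-T+32U$. We choose $\theta$ so as to preserve the conditions
\begin{equation}\label{2:inv}
B>0,\qquad\tr RB^{-1}\le2^r\tr R .
\end{equation}

Let $\eta=2^{-r-8}$, and consider first $\theta_z=\eta m_zs_z/Y$. Then $\sum\theta_z=\eta$. Since (ii) does not apply, $\eta/(8Y)\le q_x\le\eta/Y$ for all $x\in A$. Therefore
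\[
g\ge\frac\eta8,\qquad T\le\frac\eta Y\sum_{x\in A}R_x\le8U,\qquad
T\le\frac\eta YR,\qquad U\le\frac\eta YR .
\]
Together with \eqref{2:inv}, this gives \eqref{2:hyp}. Now consider the six linear functionals
\[
\sum\theta_z,\quad g,\quad\tr B^{-1}T,\quad\tr B^{-1}U,\quad\tr WT,\quad\tr WU .
\]
By Carath\'eodory's theorem for cones, they take the same values at some non-negative vector with at most six non-zero coordinates. This is the vector $\theta$ used in the step. By Lemma \ref{2:bar}, it preserves \eqref{2:inv}.

3. {\sl The outcome.} A step changes $p_x$ only if $p_x<1$, and then by at most $\eta$. So $p_x\le2$ throughout. Hence the sum of the values of $g$ over stage $r$ is at most $2\cdot4^{-r}Y_0$. Each of them is at least $2^{-r-11}$, so the stage has at most $2^{12-r}Y_0$ steps. Thus the procedure terminates after at most $2^{14}\Phi$ steps, and the set
\[
X_*=\{z:\ p_{xz}>0\ \text{for some }x\}
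\]
has at most $6\cdot2^{14}\Phi$ elements.

Since $B>0$ at the end of each stage, summation over all steps gives
\begin{equation}\label{2:op}
\sum_{x,z}m_xp_{xz}D_{xz}\le\sum_r2^{-r}I+32\sum_xp_xR_x\le66I .
\end{equation}
Since $\tr T\le\eta$, we also have
\begin{equation}\label{2:tr}
\sum_{x,z}m_xp_{xz}\tr D_{xz}\le\sum_r2^{12-r}Y_0\,2^{-r-8}\le66\,\Phi .
\end{equation}

4. {\sl The deferred points.} For a deferred point $x$ let $A_x$ be the set $A$ just before the removal of $x$. Put
\[
b_{xy}=(k_{xy}-s_y)_++a_{xy}\chi_{X\setminus A_x}(y),\qquad y\in X.
\]
Then $b_{xy}\le k_{xy}$. We have $k_{xy}\le a_{xy}+(k_{xy}-s_x)_++(k_{xy}-s_y)_+$, so \eqref{2:tail} and (ii) imply
\begin{equation}\label{2:row}
\sum_ym_yb_{xy}\ge\tfrac34 .
\end{equation}
If $y$ is also deferred and $y\notin A_x$, then $x\in A_y$. Applying \eqref{2:tail} and (ii) at the point $y$, we get
\begin{equation}\label{2:col}
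\sum_{x\ \text{deferred}}m_xb_{xy}\le\tfrac14\qquad\text{for every deferred }y.
\end{equation}

Consider the random walk which jumps from a deferred point $x$ to $y$ with probability proportional to $m_yb_{xy}$, and which stops at the covered points. Start it with the distribution of mass $m$. By \eqref{2:row}, \eqref{2:col} and induction, the mass at a deferred point $x$ at time $j\ge0$ is at most $3^{-j}m_x$. The mass which then jumps from $x$ to $y$ is at most $\frac433^{-j}c_{xy}$. So the walk stops almost surely, and the total mass stopping at a covered point $y$ is at most $3m_y$.

Define a random point $Z_x\in X_*$ as follows: run the walk from $x$, and if it stops at $y$, choose $z$ with probability $p_{yz}/p_y\le p_{yz}$. For any scalar or vector function $f$ on $X$, Minkowski's inequality gives
\begin{multline*}
\Bigl(\sum_xm_x\Ex|f(x)-f(Z_x)|^2\Bigr)^{1/2}
\le\sum_{j\ge0}\Bigl(\frac43\,3^{-j}\sum_{x,y}c_{xy}|f(x)-f(y)|^2\Bigr)^{1/2}\\
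+\Bigl(3\sum_{y,z}m_yp_{yz}|f(y)-f(z)|^2\Bigr)^{1/2}.
\end{multline*}
Apply this to $f=\langle F,h\rangle$, $h\in\CH$, and to $f=F$. Since $1+\sqrt3+\sqrt{198}<17$, we obtain from \eqref{2:op} and \eqref{2:tr}
\[
\sum_xm_x\Ex D_{xZ_x}\le17^2I,\qquad\sum_xm_x\Ex\tr D_{xZ_x}\le17^2\Phi .
\]

5. {\sl The choice of $\pi$.} Take the $Z_x$ independent, and let $v_x=\sqrt{m_x}\,(F(x)-F(Z_x))/17$. At most $\Phi$ points satisfy $\Ex|v_x|^2>1$; for them put $\pi(x)=x$. For the other points, the theorem of \cite{MSS} provides a realization with $\sum v_x\otimes v_x\le4I$, and we put $\pi(x)=Z_x$. It remains to note that $6\cdot2^{14}+1<10^5$.
\end{proof}

An operator $K$ is called {\sl sub-Markov} if $0\le f\le1$ implies $0\le Kf\le1$. A self-adjoint sub-Markov operator in $\ell^2(X,m)$ is given by numbers $c_{xy}=c_{yx}\ge0$ with $\sum_yc_{xy}\le m_x$. If it is not Markov, we define its {\sl completion} by adding a point $o$ with
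\[
c_{xo}=c_{ox}=m_x-\sum_{y\in X}c_{xy},\qquad c_{oo}=0,\qquad m_o=\sum_{x\in X}c_{xo}.
\]
The completion satisfies \eqref{2:c}. It increases $\tr K^2$ by at most $2$, and it preserves $\langle(I-K)f,f\rangle$ if we set $f(o)=0$. Below $P$ denotes the projection \eqref{1:P} associated with a partition of $X$.

\begin{thm}\label{2:round}
For every self-adjoint sub-Markov operator $K$ in $\ell^2(X,m)$ there is a partition of $X$ into at most $C(1+\tr K^2)$ cells such that
\[
I-P\le50^2(I-K).
\]
\end{thm}

\begin{proof}
The norm $\|f-Pf\|$ is the distance from $f$ to the functions constant on the cells. It does not increase when the point $o$ is discarded, so we may assume that $K$ is Markov. Each irreducible component of $K$ contributes at least $1$ to $\tr K^2$. It suffices to treat one component, using at most $C\tr K^2$ cells.

So let $K$ be irreducible, and let $\CH$ be the orthogonal complement of the constants. Define $F$ by
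\[
\langle F(x),h\rangle=2^{-1/2}\bigl(K(I-K)^{-1/2}h\bigr)(x),\qquad h\in\CH .
\]
By \eqref{2:form}, $D$ is the restriction of $K^2$ to $\CH$. Hence $D\le I$ and $\Phi\le2\tr K^2$. Take for cells the fibres of the mapping $\pi$ of Theorem \ref{2:par}. For $f\in\CH$ and $h=(I-K)^{1/2}f$ we have
\[
\|f-Pf\|\le\|f-Kf\|+\|Kf-(Kf)\circ\pi\|\le(\sqrt2+34\sqrt2)\|h\|\le50\|h\|.\qedhere
\]
\end{proof}

The next statement says that it is enough to find a partition for each single vector function.

\begin{cor}\label{2:mm}
Let $J_0:\CH\to\ell^2(X,m)$ be a linear operator. Suppose that for every finite family $u_i\in\CH$ with $\sum\|u_i\|^2=1$ there is a partition into at most $n$ cells with $\sum\|(I-P)J_0u_i\|^2\le\kappa$. Then there is a partition into at most $Cn$ cells with $\|(I-P)J_0\|^2\le50^2\kappa$.
\end{cor}

\begin{proof}
By assumption, $\min_P\tr\bigl(SJ_0^*(I-P)J_0\bigr)\le\kappa$ for every $S\ge0$ with $\tr S=1$, the minimum being taken over partitions into at most $n$ cells. By the minimax theorem, some convex combination $K$ of these projections satisfies $J_0^*(I-K)J_0\le\kappa I$. The operator $K$ is Markov and $\tr K^2\le\tr K\le n$. Apply Theorem \ref{2:round}.
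\end{proof}

\section{Variational setting of the problem. Auxiliary results}

\subsection{The operators $J$ and $K_t$.}
We assume that the vertices of $\BG$ have finite degrees and the edges have finite lengths. The Hilbert space $\tH^1(\BG,x_0)$ consists of the continuous functions which are absolutely continuous on the edges and satisfy $u(x_0)=0$ and $u'\in\tL^2(\BG)$. Its norm is $\|u'\|_2$. The Borel measure $\mu$ is finite on each edge, and the embedding $J$ is compact. This holds, for instance, if $|\BG|<\infty$ and $d\mu=Vdx$ with $V\in\tL^1(\BG)$; see \cite{S}. The numbers $\la_n$ are the eigenvalues of $\Gamma=JJ^*$, completed by zeros if the rank is finite.

For $t>0$ we have $\Gamma(\Gamma+t)^{-1}f=Ju$, where $u$ is the unique minimizer of
\[
t\|u'\|_2^2+\int_{\BG}|u-f|^2d\mu .
\]
If $0\le f\le1$, truncation of $u$ to $[0,1]$ does not increase this functional. Hence $\Gamma(\Gamma+t)^{-1}$ is sub-Markov. So is the heat operator
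\[
K_t=\lim_{j\to\infty}\bigl(\Gamma(\Gamma+t/j)^{-1}\bigr)^j ,
\]
whose eigenvalues are $e^{-t/\la_k}$, with $e^{-t/0}=0$. Since $\la(1-e^{-t/\la})\le t$,
\begin{equation}\label{3:heat}
\|(I-K_t)^{1/2}J\|^2\le t .
\end{equation}

\subsection{Reduction to finite sets.}
Enumerate the edges, cut the first $j$ of them into disjoint pieces of length at most $1/j$, and discard the pieces of measure zero. As $j\to\infty$, the corresponding projections tend to $I$ strongly. Since $J$ is compact, there are systems of cells whose projections $P_0$ make $\|(I-P_0)J\|$ arbitrarily small. Our cells will be obtained by merging the cells of such a system. The following statement is valid on any measure space.

\begin{thm}\label{3:merge}
Let $K$ be a sub-Markov operator in $\tL^2(\mu)$ with $0\le K\le I$ and $\tr K^2<\infty$. Any finite system of cells, with projection $P_0$, can be merged into at most $C(1+\tr K^2)$ cells, whose projection $P$ satisfies
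\[
\|(I-P)f\|\le50\|(I-K)^{1/2}f\|+51\|(I-P_0)f\|,\qquad f\in\tL^2(\mu).
\]
\end{thm}

\subsection{Approximation of the measure by finitely many points.}
Let $\rho\ge0$ and $\int_{\BG}\rho^2dx\le1$. We call a pseudometric $d$ on $\BG$ {\sl admissible} if, for some such $\rho$, we have $d(x,y)\le\int_\gamma\rho\,dx$ for every path $\gamma$ joining $x$ and $y$. If a Hilbert space valued function is $L$-Lipschitz with respect to $d$, then its coordinates $\psi_\alpha$ satisfy $\sum|\psi_\alpha'|^2\le L^2\rho^2$ almost everywhere.

Let $\beta\ge1$ and $n\in\N$. We say that $d$ is {\sl $(\beta,n)$-localizable} if for each $r>0$ there is a mapping $\xi_r$ of $\BG$ into the unit sphere of a Hilbert space such that
\begin{equation}\label{3:loc}
\begin{gathered}
|\xi_r(x)-\xi_r(y)|\le\beta\,d(x,y)/r,\\
|\langle\xi_r(x),\xi_r(y)\rangle|\le1/(2n)\quad\text{if }d(x,y)>r .
\end{gathered}
\end{equation}

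\begin{thm}\label{3:quant}
Let $d$ be admissible and $(\beta,n)$-localizable, let $E\subset\BG$ be compact, and let $\la>\la_n$. Then there is a set $Z\subset\BG$ of at most $2n$ points such that
\[
\int_Ed(x,Z)^2d\mu\le C\beta^2\la .
\]
\end{thm}

To verify localizability we use the theorem of Conroy and Filtser \cite[Theorem 1]{CF}, which sharpens that of Klein, Plotkin and Rao \cite{KPR}. {\sl Consider the shortest path metric of a finite weighted graph without a $K_h$ minor. For every $r>0$ there is a random partition of its vertices into clusters of diameter at most $r$, such that each ball of radius $r/\beta_0$, where $\beta_0=C\log h$, lies in one cluster with probability at least $1/2$.}

\begin{lem}\label{3:lem}
{\rm(a)} If $d(x,y)=|F(x)-F(y)|$ for a mapping $F$ of $\BG$ into a Euclidean space, then $d$ is $(\beta,n)$-localizable with $\beta^2=2\log(2n)$.

{\rm(b)} If $\BG$ has no $K_h$ minor, $h\ge4$, and $d(x,y)=\inf_\gamma\int_\gamma\rho\,dx$, then $d$ is $(C\log h,n)$-localizable for every $n$.
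\end{lem}

\begin{proof}
(a) The kernel $\exp\bigl(-\beta^2d(x,y)^2/(2r^2)\bigr)$ is positive semidefinite, so it has the form $\langle\xi_r(x),\xi_r(y)\rangle$. Both conditions \eqref{3:loc} are immediate.

(b) Consider first the vertices of a finite weighted graph with metric $d$, and take the random partition above. Let $Q$ be the cluster containing $x$, and put
\[
\zeta(x)=\min\{1,\beta_0\,d(x,Q^c)/r\}\,e_Q,
\]
where the vectors $e_Q$ are orthonormal and $d(x,\varnothing)=\infty$. In the Hilbert space of random vectors, $|\zeta(x)|^2\ge1/2$. The mapping $\zeta$ is $\sqrt2\beta_0/r$-Lipschitz, and $\zeta(x)\perp\zeta(y)$ if $d(x,y)>r$. So $\xi_r=\zeta/|\zeta|$ satisfies \eqref{3:loc} with $\beta=2\beta_0$.

Now take a finite subset of $\BG$ and regard its points as vertices; this creates no $K_h$ minor. On this subset, $d$ is the limit from above of the metrics of finite subgraphs with edge weights $\int_e\rho\,dx+\varepsilon$. The conditions \eqref{3:loc} are closed conditions on the bounded positive semidefinite kernel $\langle\xi_r(x),\xi_r(y)\rangle$. Hence they can be satisfied on every finite subset and, by Tikhonov's theorem, on the whole of $\BG$.
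\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{3:merge}.}
Identify the range of $P_0$ with $\ell^2(X,m)$, where $X$ is the set of cells. The compression $P_0KP_0$ is self-adjoint and sub-Markov, and its Hilbert--Schmidt norm does not exceed that of $K$. Theorem \ref{2:round} gives a partition of $X$ with
\[
\|(P_0-P)f\|\le50\|(I-K)^{1/2}P_0f\|\le50\|(I-K)^{1/2}f\|+50\|(I-P_0)f\|.
\]
It remains to add $\|(I-P_0)f\|$.\qed

\subsection{Proof of Theorem \ref{3:quant}.}
The choice of $Z$ follows the greedy rule of Mettu and Plaxton \cite{MP}. The use of random partitions to localize test functions goes back to \cite{LOT} and the works cited there. Restricting $\mu$ to $E$ does not increase $\la_n$, so we may assume that $\mu$ is carried by $E$ and $\mu\ne0$. Put $\theta=\la/n$, and let $B(x,r)$ denote the closed $d$-ball.

1. The function
\[
r(x)=\min\{r>0:\ r^2\mu(B(x,r))\ge\theta\}
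\]
is positive and $1$-Lipschitz with respect to $d$. Choose points $z_1,z_2,\ldots$ successively, as long as this is possible: $z_i$ minimizes $r(x)$ on the compact set
\[
\{x\in E:\ d(x,z_j)\ge4r(x)\ \text{for all }j<i\}.
\]
The numbers $r(z_i)$ do not decrease, so the functions
\[
\varphi_i(x)=\bigl(2r(z_i)-d(x,z_i)\bigr)_+
\]
are non-zero on disjoint sets. They satisfy $\int\varphi_i^2d\mu\ge\theta$ and $\sum\|\varphi_i'\|_2^2\le1$.

At most one of these functions is non-zero at $x_0$, and fewer than $n$ of them have $\|\varphi_i'\|_2^2>1/n$. The others span a subspace of $\tH^1(\BG,x_0)$ on which $\int u^2d\mu\ge\la\|u'\|_2^2$. Since $\la>\la_n$, its dimension is less than $n$. So the selection ends after at most $2n-1$ points. Let $Z$ consist of these points and $x_0$, and put $\ell(x)=d(x,Z)$. Then $\ell(x)<4r(x)$ on $E$, and therefore
\begin{equation}\label{4:ball}
\ell(x)^2\,\mu\bigl(B(x,\ell(x)/4)\bigr)\le16\theta,\qquad x\in E.
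\end{equation}

2. We have to estimate $M=\int\ell^2d\mu<\infty$. For $j\in\mathbb Z$ let
\[
\omega_j(t)=t\cos\bigl(\tfrac\pi2(\log_2t-j)\bigr)\quad\text{if }2^{j-1}<t<2^{j+1},
\]
and $\omega_j(t)=0$ otherwise. These functions are $4$-Lipschitz, and $\sum_j\omega_j(t)^2=t^2$. Define
\[
\Psi(x)=\bigoplus_j\omega_j(\ell(x))\,\xi_{2^{j-3}}(x).
\]
Then $|\Psi(x)|=\ell(x)$. Each summand is Lipschitz with constant $4+16\beta\le20\beta$, and at most two summands are non-zero at any point. So $\Psi$ is $40\beta$-Lipschitz. Its coordinates $\psi_\alpha$ belong to $\tH^1(\BG,x_0)$, and
\begin{equation}\label{4:en}
\sum_\alpha\|J\psi_\alpha\|^2=M,\qquad\sum_\alpha\|\psi_\alpha'\|_2^2\le1600\beta^2 .
\end{equation}

The operator $\Sigma=\sum_\alpha J\psi_\alpha\otimes J\psi_\alpha$ in $\tL^2(\mu)$ has the kernel $\langle\Psi(x),\Psi(y)\rangle$. Split it in two parts, according to whether $d(x,y)>\frac14\min(\ell(x),\ell(y))$ or not. In the first case $d(x,y)>2^{j-3}$ for every $j$ contributing to the scalar product, so the kernel is bounded in modulus by $\ell(x)\ell(y)/(2n)$. In the second case it is bounded by $\ell(x)\ell(y)\le\frac54\ell(x)^2$, and we use \eqref{4:ball} and the Schur test. This gives
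\[
\|\Sigma\|\le\frac M{2n}+20\theta .
\]

Let $\Pi$ be an orthogonal projection of rank less than $n$ such that $\|(I-\Pi)J\|^2\le\la_n$. By \eqref{4:en},
\[
M=\tr\Pi\Sigma+\sum_\alpha\|(I-\Pi)J\psi_\alpha\|^2\le\frac M2+20\la+1600\beta^2\la .
\]
Hence $M\le3240\beta^2\la$.\qed

\subsection{Proof of Theorem \ref{1:main}.}
Let $t_n$ be the supremum in \eqref{1:a}. We may assume that it is finite. For $t>t_n$,
\[
\tr K_t^2=\sum_ke^{-2t/\la_k}\le n+\sum_{k>n}\Bigl(\frac n{ek}\Bigr)^2\le2n .
\]
Choose $P_0$ with $\|(I-P_0)J\|^2\le t$. Theorem \ref{3:merge} and \eqref{3:heat} give $\si_{Cn}\le101^2t$. This proves \eqref{1:a}.

We prove \eqref{1:b} and \eqref{1:c} together. Let $\la>\la_n$, choose $P_0$ with $\|(I-P_0)J\|^2\le\la$, and let $E_0$ be the union of its cells. We apply Corollary \ref{2:mm} to the operator $J_0=P_0J$, restricted to the orthogonal complement of its kernel.

Let $u_i\in\tH^1(\BG,x_0)$ be a finite family with $\sum\|u_i'\|_2^2=1$. Put $F=(u_i)$ and $\rho=|F'|$. Take $d$ and $\beta$ from Lemma \ref{3:lem}(a) in the general case, and from Lemma \ref{3:lem}(b) if there is no $K_h$ minor. In both cases $d$ is admissible and $|F(x)-F(y)|\le d(x,y)$. Let $Z$ be given by Theorem \ref{3:quant} for the closure of $E_0$. Since $\int|F-P_0F|^2d\mu\le\la$, we have
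\[
\int_{E_0}\dist\bigl((P_0F)(x),F(Z)\bigr)^2d\mu\le C\beta^2\la .
\]
The function $P_0F$ is constant on each cell. Group the cells according to a nearest point of $F(Z)$. This gives at most $2n$ groups, and their projection $P$ satisfies $\sum\|(P_0-P)Ju_i\|^2\le C\beta^2\la$.

By Corollary \ref{2:mm}, there is a single grouping into at most $Cn$ cells with $\|(P_0-P)J\|^2\le C\beta^2\la$. Thus $\si_{Cn}\le C\beta^2\la$, and we let $\la\downarrow\la_n$.\qed

\subsection{Proof of Corollary \ref{1:cor}.}
The left inequalities follow from $\la_n\le\si_{n-1}$. For the right ones, note that $t_n\le\sup_{j\ge0}(j+2)\la_{2^jn}$. With $A_p=\sum_j(j+2)^p2^{-j}$ we get
\[
\sup_nnt_n^p\le A_p\sup_kk\la_k^p,\qquad\sum_nt_n^p\le A_p\sum_k\la_k^p .
\]
Finally, $\si_k\le Ct_n$ for $Cn\le k<C(n+1)$, and $\si_k\le\la_1$ for $k<C$.\qed

\section{Complementary remarks. Point values and nested partitions}

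\subsection{On sharpness of Theorem \ref{1:main}.}
Let $\BG$ be the graph of the cube $\{-1,1\}^N$, with edges of unit length, and let $\mu$ be the counting measure on its vertices. The combinatorial Laplacian has the eigenvalues $2j$ with multiplicities $\binom Nj$, and $\sum_{j\le N/50}\binom Nj\le e^{N/10}$. The condition $u(x_0)=0$ can only raise these eigenvalues. Hence for $n=\lfloor e^{N/10}\rfloor+1$
\begin{equation}\label{5:up}
\la_n\le25/N,\qquad\text{and}\qquad\la_k=0\ \text{ for }k\ge2^N .
\end{equation}

Let a set of vertices have relative size $q$ and barycentre $v$. By Jensen's inequality,
\[
qe^{|v|^2}\le2^{-N}\sum_xe^{\langle v,x\rangle}\le e^{|v|^2/2},
\]
so $|v|^2\le2\log(1/q)$. A system of $k$ cells, together with its complement, divides the vertices into at most $k+1$ sets, and for them $\sum q\log(1/q)\le\log(k+1)$. Let $u_i$ be the $i$-th coordinate minus its value at $x_0$, extended linearly to the edges. Then
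\[
\sum_i\|u_i-Pu_i\|^2\ge2^N\bigl(N-2\log(k+1)\bigr),\qquad\sum_i\|u_i'\|_2^2=2^{N+1}N .
\]
Therefore $\si_{n^2}\ge1/4$ for large $N$. In view of \eqref{5:up}, the logarithms in \eqref{1:a} and \eqref{1:b} cannot be replaced by non-decreasing functions of smaller order, even if $n^2$ cells are allowed. Taking $h=2^N+1$, we see that the factor in \eqref{1:c} must be at least $c\log h$, $c>0$. We do not know its exact order.

Suppose now that a finite connected graph has the cube as a minor. Mark one vertex in each branch set, put a unit mass there, and take one of these vertices for $x_0$. Give length $\varepsilon$ to the edges inside the branch sets, length $1$ to one representative of each edge of the cube, and length $1/\varepsilon$ to all other edges. The least value of $\|u'\|_2^2$, for prescribed values at the marked vertices, tends to the corresponding value for the cube as $\varepsilon\to0$. Hence $\la_n$ and $\si_n$ tend to those of the cube.

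It follows that a bound $\si_{Cn}\le C\la_n$, with one constant for all edge lengths and all $\mu$, holds on a class of finite connected graphs {\sl if and only if} some $K_h$ is a minor of none of them.

\subsection{Point values.}
In \cite{S} the step functions are built from values of $u$ rather than from its averages. Define $\tau_n$ as $\si_n$ in \eqref{1:P}, but with $Pu=\sum u(x_j)\chi_{Q_j}$, where the points $x_j\in\BG$ are also at our disposal.

\begin{thm}\label{5:pt}
For all $\BG$, $\mu$ and $n\in\N$,
\[
\tau_{Cn}\le\frac Cn\sum_{k>n}\la_k .
\]
\end{thm}

The right-hand side is that of \cite[Theorem 1]{DKU}. The new point is that on a graph it is attained by piecewise constant interpolation.

\begin{proof}
We may assume that $\sum\la_k<\infty$. Let $t>n^{-1}\sum_{k>n}\la_k$. Define $g(x)\in\tH^1(\BG,x_0)$ by $u(x)=\langle u,g(x)\rangle$. The mapping $g$ is continuous, and $\int\|g\|^2d\mu=\sum\la_k$. In each cell of the system of Subsection 3.2 choose a point, and let $X$ be the set of these points, with the masses of their cells. The operator $J_0u=\sum_{x\in X}u(x)\chi_{Q_x}$ tends to $J$ in the Hilbert--Schmidt norm. So we can arrange that $\|J-J_0\|^2\le t$ and that the eigenvalues of $\Gamma_0=J_0J_0^*$ satisfy $\sum_{k>n}\la_k(\Gamma_0)\le nt$.

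Regard $J_0$ as the embedding into $\ell^2(X,m)$. By Subsection 3.1, $K=\Gamma_0(\Gamma_0+t)^{-1}$ is sub-Markov, and $\tr K^2\le\tr K\le2n$. Pass to its completion if necessary, and put $F(x)=g(x)/\sqrt{2t}$, $F(o)=0$. By \eqref{2:form},
\[
D=J_0^*J_0(J_0^*J_0+t)^{-1}\le I,\qquad\tr D=\tr K .
\]
Theorem \ref{2:par}, applied in the span of the vectors $F(x)$, gives a mapping $\pi$ with at most $Cn$ values such that
\[
\sum_{x\in X}m_x|u(x)-u(\pi(x))|^2\le Ct\|u'\|_2^2,
\]
where $o$ is to be read as $x_0$. Merging the cells along the fibres of $\pi$, we get $\tau_{Cn}\le Ct$.
\end{proof}

\subsection{Nested partitions.}
Let $t>0$, $N\in\N$ and $t^{(j)}=102^{-2j}t$. Start from a system of cells with $\|(I-P^{(N+1)})J\|^2\le10^4t^{(N+1)}$, and apply Theorem \ref{3:merge} successively with $K=K_{t^{(j)}}$, $j=N,\ldots,0$. Since $50+51\cdot100/102=100$, we obtain nested systems with
\[
\|(I-P^{(j)})J\|^2\le10^4t^{(j)},\qquad
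\operatorname{rank}P^{(j)}\le C\Bigl(1+\sum_ke^{-2t^{(j)}/\la_k}\Bigr).
\]
If $\la_k\le Ak^{-\alpha}$, the rank is at most $C_\alpha\bigl(1+(A/t^{(j)})^{1/\alpha}\bigr)$. Thus one hierarchy of partitions attains this power rate at all $N+1$ scales, with constants independent of $N$.

\section{Markov semigroups and higher smoothness}

The proof of \eqref{1:a} uses only the sub-Markov property of the heat operator. It gives the following general result, which covers Dirichlet and Neumann Laplacians on domains and manifolds, Laplacians on fractals, and generators of symmetric jump processes.

\begin{thm}\label{6:gen}
Let $L\ge0$ be a self-adjoint operator in $\tL^2(X,\mu)$ which generates a sub-Markov semigroup, and let $\tr e^{-tL}<\infty$ for a given $t>0$. Then there are at most $C(1+\tr e^{-tL})$ disjoint measurable sets of finite positive measure whose projection \eqref{1:P} satisfies
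\[
\|f-Pf\|^2\le Ct\,\|L^{1/2}f\|^2,\qquad f\in\operatorname{Dom}L^{1/2}.
\]
\end{thm}

\begin{proof}
The spectrum of $L$ is discrete. If $f\in\ker L$ and $a\ge0$, then $(\pm f-a)_+\in\ker L$, because truncations do not increase a Dirichlet form. Since $\ker L$ is finite-dimensional, it consists of simple functions. On its orthogonal complement $L^{-1/2}$ is compact. Hence there is a finite system of measurable cells whose projection $P_0$ fixes $\ker L$ and satisfies $\|(I-P_0)f\|^2\le t\|L^{1/2}f\|^2$. Apply Theorem \ref{3:merge} to $K=e^{-tL/2}$, and use $I-K\le tL/2$.
\end{proof}

The same cells serve for all orders of smoothness. Suppose that $\|f-Pf\|^2\le\si\|L^{1/2}f\|^2$ on $\operatorname{Dom}L^{1/2}$, and let $l\ge1$. The inequality $\|L^{1/2}f\|\le\|f\|^{1-1/l}\|L^{l/2}f\|^{1/l}$ gives
\[
\|f\|^2\le\si^l\,\|L^{l/2}f\|^2\qquad\text{if }f\in\operatorname{Dom}L^{l/2},\ Pf=0 .
\]
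If the inverse eigenvalues of $L$ are $O(n^{-\alpha})$, then Theorem \ref{6:gen} gives $\si=O(n^{-\alpha})$ with $n$ cells. So the averages over these cells determine a function with $\|L^{l/2}f\|\le1$ up to an error $O(n^{-\alpha l/2})$, for all $l\ge1$ at once. This is the rate provided by the first $n$ Fourier coefficients.

\begin{thebibliography}{99}

\bibitem{BSS} J. Batson, D. Spielman, N. Srivastava, {\it Twice-Ramanujan sparsifiers}, SIAM J. Comput. {\bf 41} (2012), 1704--1721.

\bibitem{BS} M.Sh. Birman, M.Z. Solomyak, {\it Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$}, Mat. Sb. {\bf 73} (1967), 331--355.

\bibitem{CNW} M.B. Cohen, J. Nelson, D.P. Woodruff, {\it Optimal approximate matrix product in terms of stable rank}, Proc. ICALP, 2016.

\bibitem{CF} J. Conroy, A. Filtser, {\it How to protect yourself from threatening skeletons: optimal padded decompositions for minor-free graphs}, Proc. STOC, 2025; arXiv:2504.00278.

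\bibitem{DKU} M. Dolbeault, D. Krieg, M. Ullrich, {\it A sharp upper bound for sampling numbers in $L_2$}, Appl. Comput. Harmon. Anal. {\bf 63} (2023), 113--134.

\bibitem{EHL} W.D. Evans, D.J. Harris, J. Lang, {\it The approximation numbers of Hardy-type operators on trees}, Proc. London Math. Soc. {\bf 83} (2001), 390--418.

\bibitem{KW} M. Kesseb\"ohmer, L. Wiegmann, {\it Approximation order of Kolmogorov, Gel'fand, and linear widths for Sobolev embeddings in euclidian measure spaces}, arXiv:2303.01320.

\bibitem{KPR} P. Klein, S. Plotkin, S. Rao, {\it Excluded minors, network decomposition, and multicommodity flow}, Proc. STOC, 1993, 682--690.

\bibitem{LOT} J.R. Lee, S. Oveis Gharan, L. Trevisan, {\it Multiway spectral partitioning and higher-order Cheeger inequalities}, J. ACM {\bf 61} (2014), Art. 37.

\bibitem{MSS} A. Marcus, D. Spielman, N. Srivastava, {\it Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. {\bf 182} (2015), 327--350.

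\bibitem{MP} R. Mettu, C.G. Plaxton, {\it The online median problem}, SIAM J. Comput. {\bf 32} (2003), 816--832.

\bibitem{OT} S. Oveis Gharan, L. Trevisan, {\it Partitioning into expanders}, Proc. SODA, 2014, 1256--1266.

\bibitem{P} I.Z. Pesenson, {\it Sampling by averages and average splines on Dirichlet spaces and on combinatorial graphs}, arXiv:1901.08726.

\bibitem{S} M. Solomyak, {\it On the eigenvalue estimates for the weighted Laplacian on metric graphs}, in: Nonlinear Problems in Mathematical Physics and Related Topics I, Kluwer/Plenum, New York, 2002, 327--347.

\bibitem{XZ} J. Xu, L. Zikatanov, {\it Algebraic multigrid methods}, Acta Numer. {\bf 26} (2017), 591--721.

\end{thebibliography}
\end{document}
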